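\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Res}{Res}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\laur}{(\!(t)\!)}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title{A converse to the construction of tautological relations from
  spin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Faber--Zagier relations and the $r$-spin relations on $M_g$ come
  in families which depend exponentially on the genus and on the
  $\kappa$-classes. We study arbitrary families of this shape, with no
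  assumption on their origin. If a family gives relations in all
  degrees above $cg$, where $c < 1$, we show that its power series
  come from algebraic curves of a very restricted kind. For sums of
  pure exponentials the optimal $c$ equals $1 - 2/h$ for an integer
  $h$, and if $c < 2/3$ the relations follow from those of Faber and
  Zagier.
\end{abstract}

\section{Introduction}

The tautological ring $R^*(M_g)$ is the subring of the Chow ring of
$M_g$ generated by the classes $\kappa_i$. Faber and Zagier found a set
of relations among these classes which is built from the series
\begin{equation*}
  A(z) = \sum_{i \ge 0} \frac{(6i)!}{(3i)!(2i)!} z^i .
\end{equation*}
Pandharipande and Pixton \cite{PP} proved the relations and conjectured
that there are no others. This is known for $g \le 23$ by computations
of Faber and for $g = 25$ by work of Pixton, see \cite{Fa, Pi}.
Machine-assisted extensions to $g \le 40$, and to degrees $d < 2g/5$ in
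every genus, are reported in \cite{Cand}. For the analogous conjecture
on $\Mbar_{g, n}$, counterexamples have recently been given in
cohomology \cite{CKPPPS} and announced in Chow \cite{OAI}.

Much of the evidence for the conjecture is that other constructions
have led to the same relations. Pandharipande, Pixton and Zvonkine
\cite{PPZ15, PPZ19} obtained relations from Witten's $r$-spin class.
After a shift to a semisimple point, its restriction to $M_g$ has the
form
\begin{equation} \label{eq:intro}
  \sum_{i = 1}^n w_i\, a_i^{g - 1}
  \exp\Big(-\sum_{j \ge 1} \ell_{ij} \kappa_j\Big),
  \qquad \sum_{j \ge 1} \ell_{ij} z^j = \log \varphi_i(z),
\end{equation}
where the numbers $w_i, a_i$ and the series $\varphi_i$ do not depend
on $g$. The components of degree larger than $(1 - 2/r)(g - 1)$ vanish.
Janda compared these relations with those from equivariant projective
spaces \cite{Ja14}. He then showed that the relations which arise in
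this way from any generically semisimple cohomological field theory
(CohFT) follow from the $3$-spin relations \cite{Ja18}.

These results start from a CohFT, that is, from compatible classes on
all spaces $\Mbar_{g, n}$. They leave open whether some other power
series, found by any method at all, could play the role of $A$ on
$M_g$.

\medskip

This article addresses that question. We take an arbitrary expression
\eqref{eq:intro} and assume only that, for large $g$, its components of
degree above $cg + O(1)$ vanish in $R^*(M_g)$. In fact it is enough
that they lie in the kernel of Faber's $\lambda_g\lambda_{g - 1}$
pairing.

\begin{rthm}[rough version]
  If $c < 1$, the series $\varphi_i$ are oscillating integrals on
  algebraic curves. Each of these curves has an integer Coxeter number
  $h \ge 2$, and the optimal value of $c$ is the largest of the numbers
  $1 - 2/h$. If $c < 1/2$, each $\varphi_i$ is of the form
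  $A(\lambda z)$.
\end{rthm}
\begin{rthm}[rough version]
  If $c < 2/3$, then in every genus all components of degree above
  $c(g - 1)$ are Faber--Zagier relations.
\end{rthm}

So the only possible slopes below $1$ are the $r$-spin slopes
$0, \frac 13, \frac 12, \frac 35, \frac 23, \dotsc$, and the series $A$
can be recovered from Faber's intersection numbers alone. The
description of the $\varphi_i$ holds for a larger class of families,
which allows insertions such as the partition $\sigma$ in the
Faber--Zagier relations.

In Theorem~\ref{thm:FZ} the hypothesis is numerical and the conclusion
holds in Chow. For a single class such an implication is false
\cite{Pi}. The proof also attaches relations to every irreducible
finite Coxeter group and to some complex reflection groups.

We do not prove that the Faber--Zagier relations are complete. Our
results concern families which are uniform in the genus, and
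Theorem~\ref{thm:FZ} covers only those without insertions.
Section~\ref{sec:higher} lists what remains open.

\medskip

Section~\ref{sec:families} contains the definitions and the precise
statements. In Section~\ref{sec:curve} we construct an algebraic curve
from a family of relations. We study its monodromy in
Section~\ref{sec:monodromy} and complete the proof of
Theorem~\ref{thm:curves} in Section~\ref{sec:coxeter}.
Section~\ref{sec:local} interprets the Faber--Zagier relations as a
regularity condition, which is used in Section~\ref{sec:moving} to
prove Theorem~\ref{thm:FZ}. Section~\ref{sec:higher} discusses larger
slopes. A result of Hrushovski and Itai is recalled, in the form we
need, in Appendix~\ref{sec:HI}.

\section{Families of relations} \label{sec:families}

\subsection{Definitions}

We use complex coefficients and assume $g \ge 2$. Let
$K = \CC[\kappa_1, \kappa_2, \dotsc]$, graded by $\deg \kappa_j = j$.
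An element $P \in K_d$ is \emph{numerically trivial} in genus $g$ if
\begin{equation*}
  \int_{\Mbar_g} \lambda_g \lambda_{g - 1} P P' = 0
  \qquad \text{for all } P' \in K_{g - 2 - d}.
\end{equation*}
Every relation in $R^*(M_g)$ is numerically trivial, because
$\lambda_g\lambda_{g - 1}$ vanishes on the boundary. For a power series
$\varphi$ with constant term $1$ we set
\begin{equation*}
  E(\varphi) = \exp\Big(-\sum_{j \ge 1} \ell_j \kappa_j\Big),
  \qquad \log \varphi(z) = \sum_{j \ge 1} \ell_j z^j .
\end{equation*}

\begin{defi}
  A \emph{family of finite rank} is a sequence
  \begin{equation*}
    R_g = \varepsilon\big(a^{g - 1} E(\varphi)\big),
  \end{equation*}
  where $B$ is a finite-dimensional commutative $\CC$-algebra,
  $a \in B$ is a unit, $\varphi \in 1 + zB[\![z]\!]$ and
  $\varepsilon \colon B \to \CC$ is linear. It has \emph{slope at most}
  $c \ge 0$ if there is a constant $b$ such that, for all large $g$,
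  the components of $R_g$ of degree $d > c(g - 1) + b$ are numerically
  trivial.
\end{defi}

After passing to a subquotient of $B$ we can and will assume that $B$
is generated by $a$ and the coefficients of $\varphi$, and that the
pairing $\varepsilon(bb')$ is nondegenerate. The images
$(a_i, \varphi_i)$ of $(a, \varphi)$ in the residue fields of $B$ are
the \emph{exponents} of the family. The family is \emph{semisimple} if
$B$ is reduced, that is, if it has the form \eqref{eq:intro}.

\subsection{The Faber--Zagier relations}

Let
$\tilde A(z) = \sum_i \frac{(6i)!}{(3i)!(2i)!} \frac{6i + 1}{6i - 1}
z^i$. For variables $p_j$ with $j \not\equiv 2 \pmod 3$ put
\begin{equation*}
  \Psi = (1 + zp_3 + z^2p_6 + \dotsb) A(z)
  + (p_1 + zp_4 + z^2p_7 + \dotsb) \tilde A(z).
\end{equation*}
Let $\gamma$ be obtained from $\log \Psi$ by multiplying the
coefficient of $z^j$ by $\kappa_j$, where $\kappa_0 = 2g - 2$. By
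\cite{PP}, the coefficient of $z^d p^\sigma$ in $\exp(-\gamma)$
vanishes in $R^d(M_g)$ whenever
\begin{equation} \label{eq:FZrange}
  g - 1 + |\sigma| - 3d \quad \text{is negative and even.}
\end{equation}
A \emph{Faber--Zagier relation} is a linear combination of these
elements of $K_d$.

For fixed $\sigma$ they belong to a family of finite rank and slope at
most $1/3$. Here $B$ consists of two copies of a truncated polynomial
ring in the $p_j$, the second copy serving to impose the parity
condition.

\subsection{The pairing as a residue}

Write $(s)_k = s(s + 1) \dotsm (s + k - 1)$. To a pair $(a, \varphi)$
with $\varphi = \sum \varphi_k z^k$ we attach the series
\begin{equation} \label{eq:y}
  y(X) = a^{-1/2} \sum_{k \ge 0} \frac{\varphi_k}{(3/2)_k} X^{k + 1/2}.
\end{equation}
Equivalently, term by term,
\begin{equation} \label{eq:laplace}
  \int_0^\infty e^{-X/z} \,\dd y
  = \Gamma(3/2)\, (z/a)^{1/2} \varphi(z).
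\end{equation}
Let $Y_0 = y$ and let $Y_{k + 1} = \int_0^X Y_k \,\dd X$. The series
\begin{equation*}
  t = y^2, \qquad r_k = Y_k / y
\end{equation*}
involve no square roots. We give $r_k$ the weight $k$.

\begin{lem} \label{lem:residue}
  The component of $R_g$ of degree $g - 2 - e \ge 0$ is numerically
  trivial if and only if
  $\varepsilon(\Res_{X = 0} t^{1 - g} f \,\dd X) = 0$ for all monomials
  $f$ of weight $e$ in $r_1, r_2, \dotsc$.
\end{lem}
\begin{proof}
  Faber's intersection number formula \cite{Fa}, proved in
  \cite{GP, Gi}, says that for $k_i \ge 0$ with sum $g - 2$
  \begin{equation*}
    \int_{\Mbar_{g, n}} \lambda_g\lambda_{g - 1}
    \prod_{i = 1}^n \psi_i^{k_i + 1}
    = C_g \frac{(2g - 2)_n}{\prod_i (3/2)_{k_i}},
  \end{equation*}
  where $C_g \neq 0$ depends only on $g$. We combine it with the
  standard identity
  $E(\varphi) = \sum_n \frac 1{n!} \pi_* \prod_{i = 1}^n \psi_i(1 -
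  \varphi(\psi_i))$, see \cite{KMZ}. Summing the binomial series gives
  \begin{equation*}
    \int_{\Mbar_g} \lambda_g\lambda_{g - 1}\, a^{g - 1} E(\varphi)
    = C_g \Res_{X = 0} y^{2 - 2g} \,\dd X .
  \end{equation*}
  Now multiply $\varphi$ by $s = 1 + \sum s_k z^k$. This multiplies
  $E(\varphi)$ by $E(s)$ and $y$ by $1 + \sum s_k r_k$. The
  coefficients in $E(s)$ of the monomials in the $s_k$ form a
  homogeneous basis of $K$. The corresponding coefficients of
  $(1 + \sum s_k r_k)^{2 - 2g}$ are nonzero multiples of the monomials
  in the $r_k$.
\end{proof}

An \emph{odd germ} is a complex series
$y_0 (X - u)^{1/2} + y_1 (X - u)^{3/2} + \dotsb$ with $y_0 \neq 0$.
After translating $X$ it determines a pair $(a, \varphi)$ by
\eqref{eq:y}. We write $\Omega_g(y) = a^{g - 1}E(\varphi)$ and denote
the component of degree $d$ by $\Omega_{g, d}(y)$. Then
\begin{equation} \label{eq:scaling}
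  \Omega_{g, d}\big(\lambda y(\mu X)\big)
  = \lambda^{2 - 2g} \mu^{d - g + 1}\, \Omega_{g, d}(y).
\end{equation}

\subsection{Root functions}

Let $y(X)$ be an algebraic function, $\Phi$ the set of its branches at
a base point and $V$ their linear span. Choose a \emph{distinguished
system} of loops: one loop around each finite branch point
$u_1, \dotsc, u_s$, reached along disjoint arcs. Let $T_1, \dotsc, T_s$
be the monodromy operators on $V$, numbered so that
$T_\infty = T_1 \dotsm T_s$ is the monodromy along a large circle. They
generate a finite group $G$. Put $U_p = (T_p - 1)V$.

\begin{defi}
  We call $y$ a \emph{root function} of \emph{Coxeter number}
  $h \in \ZZ_{\ge 2}$ if the following hold.
  \begin{description}
  \item[Zeros] The function $y$ has a zero, and at each zero it is an
    odd germ.
  \item[Monodromy] $V = U_1 \oplus \dotsb \oplus U_s$.
  \item[Growth] Every branch is finite for finite $X$ and is asymptotic
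    to a nonzero multiple of $X^{1/h}$ at infinity.
  \end{description}
  Its family is $R^y_g = \sum_P \Omega_g(y|_P)$, where $P$ runs over
  the zeros of $y$ on its Riemann surface.
\end{defi}

By the first condition some element of $G$ sends $y$ to $-y$. Hence
$V^G = 0$ and the $U_p$ span $V$. The second condition therefore says
that $\sum_p \dim U_p = \dim V$, which does not depend on the loops. It
is familiar from Okubo systems and from the monodromy of Frobenius
manifolds \cite{Du, KMS}.

\begin{ex}
  Let $W$ be a polynomial of degree $h$ with nondegenerate critical
  points, and let $x, \tilde x$ be two solutions of $W(x) = X$ which
  collide at one of them. Then $x - \tilde x$ is a root function of
  Coxeter number $h$. By \eqref{eq:laplace} its series are the
  expansions of the integrals $\int e^{-W/z} \dd x$, which describe the
  shifted $h$-spin theory \cite{Ja14}.
\end{ex}

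We can now state the results precisely.

\begin{thm} \label{thm:curves}
  Let $R$ be a family of finite rank and of slope at most $c < 1$.
  \begin{enumerate}
  \item The exponents of $R$ can be divided into groups, each of which
    consists of the germs of a root function at its zeros. The Coxeter
    numbers of these functions satisfy $1 - 2/h \le c$.
  \item If $R$ is semisimple, it is a linear combination of the
    families $R^y$ of these root functions.
  \item If $c < 1/2$, then $\varphi_i(z) = A(\lambda_i z)$ for some
    $\lambda_i \in \CC$.
  \end{enumerate}
\end{thm}
Conversely, $R^y$ has slope at most $1 - 2/h$ by
Proposition~\ref{prop:converse}. This gives the optimal slope of a
semisimple family stated in the introduction.

\begin{thm} \label{thm:FZ}
  Let $y$ be a root function of Coxeter number $h$. Assume that
  $h \le 5$, or that all $T_p$ have order two. Then for all $g \ge 2$
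  the components of $R^y_g$ of degree $d > (1 - 2/h)(g - 1)$ are
  Faber--Zagier relations.

  In particular, if a semisimple family has slope at most $c < 2/3$,
  all its components of degree $d > c(g - 1)$ are Faber--Zagier
  relations.
\end{thm}

\section{The spectral curve} \label{sec:curve}

Fix a family of finite rank and of slope at most $c < 1$. Since
$t = X/a + O(X^2)$, we can view $X$ and the $r_k$ as elements of
$B[\![t]\!]$. From $\dd Y_1 = y \,\dd X$ we get
\begin{equation} \label{eq:Xprime}
  X' := \frac{\dd X}{\dd t} = \frac{\dd r_1}{\dd t} + \frac{r_1}{2t}.
\end{equation}

\begin{lem} \label{lem:generate}
  The $r_k$ generate $B\laur$ as an algebra over $\CC\laur$.
\end{lem}
\begin{proof}
  The subalgebra $\mathcal S$ which they generate is
  finite-dimensional, so it contains $r_1^{-1}$. Put
  $\xi_j = \varphi_j X^j/(3/2)_j$ and
  $\rho_j(k) = (3/2)_j/(k + 3/2)_j$. Then
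  \begin{equation*}
    r_k = \frac{X^k}{(3/2)_k} \cdot
    \frac{1 + \sum_{j \ge 1} \rho_j(k) \xi_j}{1 + \sum_{j \ge 1} \xi_j}.
  \end{equation*}
  Up to a constant factor, $r_k/r_1^k$ is thus a universal power series
  in the $\xi_j$ which begins with
  \begin{equation*}
    1 + \sum_j \big(\rho_j(k) - 1 - k(\rho_j(1) - 1)\big) \xi_j .
  \end{equation*}
  The rational functions $k, 1, \rho_1(k), \dotsc, \rho_n(k)$ have
  different degrees and are linearly independent. So, with $\xi_j$ of
  weight $j$, these power series generate $\CC[\xi_1, \xi_2, \dotsc]$
  modulo terms of weight larger than $n$. It follows that $\mathcal S$
  contains an element $\varphi_n X^n + O(t^{n + 1})$. Hence the
  reduction of $\mathcal S \cap B[\![t]\!]$ modulo $t$ contains
  $a^n\varphi_n$ for all $n$. It also contains $a$, the constant term
  of $3r_1/2t$. So it is all of $B$, and Nakayama's lemma finishes the
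  proof.
\end{proof}

The residue in Lemma~\ref{lem:residue} is the coefficient of
$t^{g - 2}$ in $\varepsilon(fX')$. Our hypothesis therefore implies
that for a monomial $f$ of weight $e$
\begin{equation} \label{eq:poly}
  \varepsilon(fX') \text{ is a polynomial in $t$ of degree at most }
  \frac e{1 - c} + O(1),
\end{equation}
where the constant is independent of $f$.

Let $\OO = \CC[t, r_1, r_2, \dotsc] \subset B[\![t]\!]$. By
Lemma~\ref{lem:generate} it contains a basis $f_1, \dotsc, f_N$ of
$B\laur$. The pairing $\varepsilon(ff'X')$ on $B\laur$ is nondegenerate
since $X'$ is a unit. By \eqref{eq:poly}, pairing with the $f_j$ embeds
$\OO$ into $\CC[t]^N$. Thus $\OO$ is a free $\CC[t]$-module of rank
$N$, and
\begin{equation} \label{eq:completion}
  \OO \otimes_{\CC[t]} \CC\laur = B\laur .
\end{equation}

Consider the normalization of the reduced curve
$(\operatorname{Spec} \OO)_{\mathrm{red}}$, which is finite over the
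$t$-line. By \eqref{eq:completion} it is unramified over $t = 0$, and
its points over $t = 0$ correspond to the exponents of the family. By
\eqref{eq:poly} the matrix of multiplication by $r_1^m$ in the basis
$f_j$ has rational entries of degree at most $m/(1 - c) + O(1)$.
Letting $m \to \infty$ and considering eigenvalues, we see that on
every branch at infinity
\begin{equation} \label{eq:growth}
  r_1 = O\big(|t|^{1/(1 - c)}\big).
\end{equation}

If the family is semisimple, then $\varepsilon(b)$ is the trace of $wb$
for some $w \in B$. By \eqref{eq:poly} and the nondegeneracy of the
trace form, $wX'$ lies in $\OO \otimes \CC(t)$. So does the unit $X'$
by \eqref{eq:Xprime}, and hence so does $w$. Being algebraic over
$\CC$, it is constant on each component of the curve. Thus part~2 of
Theorem~\ref{thm:curves} will follow once each component has been shown
to define a root function.

\medskip

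Fix a component, and let $C$ be the smooth projective curve obtained
from it by adjoining $y = \sqrt t$. Let $\iota$ be the involution
$y \mapsto -y$. We have the following data on $C$.
\begin{itemize}
\item The zeros $P_1, \dotsc, P_n$ of $y$ are simple and fixed by
  $\iota$.
\item The functions $Y_k = yr_k$, $k \ge 0$, are odd under $\iota$,
  generate the function field and are regular wherever $y$ is.
\item The form $\eta = \dd r_1 + r_1 \,\dd y/y$ is invariant under
  $\iota$ and regular wherever $y$ is. It satisfies
  $\dd Y_{k + 1} = Y_k \eta$. At $P_i$ it expands to the form $\dd X$
  of the corresponding exponent.
\end{itemize}
The form $\eta$ has a pole of order at least two. Otherwise the pole
orders of the $Y_k$ would be bounded, whereas $Y_k$ vanishes to order
$2k + 1$ at $P_1$.

\section{Monodromy} \label{sec:monodromy}

At this point $X = \int \eta$ could have periods. We exclude this using
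the fact that all the iterated integrals $Y_k$ are algebraic. The use
of Cauchy transforms below is borrowed from the polynomial moment
problem \cite{PRY}.

\begin{prop} \label{prop:monodromy}
  The form $\eta$ is the differential of a rational function $X$. The
  algebraic function $y(X)$ has Riemann surface $C$ and satisfies the
  conditions on zeros and monodromy. It has a pole wherever $X$ does.
\end{prop}
\begin{proof}
  If $\eta = \dd X$ is exact, let $\varpi = X \colon C \to \PP^1$ and
  $\eta_0 = \dd X$. Otherwise let $\varpi \colon C \to \overline C_0$
  and $\eta_0$ be as in Proposition~\ref{prop:HI}. In both cases
  $\eta = \varpi^* \eta_0$ and $\varpi \circ \iota = \varpi$. Let $C_0$
  be the target of $\varpi$ with the poles of $\eta_0$ removed. Let
  $D \to C_0$ be the covering whose deck group is the group of periods
  of $\eta_0$. Then $\eta_0 = \dd X$ on $D$, the function $X$ is
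  unbounded, and the singular flat metric $|\dd X|$ is complete.

  Let $V_k$ be the local system spanned by the branches of $Y_k$ over
  $C_0$, and put $V = V_0$. These are defined outside a finite set,
  which we take to contain the zeros of $\eta_0$ and the images of the
  poles of $y$. Let $\Sigma \subset D$ be its preimage. Each $V_k$ has
  finite monodromy. It has no invariants, because $Y_k$ is odd. In
  particular it contains no nonzero constant function. So
  $\partial = \dd/\eta_0$ gives equivariant isomorphisms
  $V_{k + 1} \to V_k$.

  Choose finitely many points of $\Sigma$, joined to a base point of
  $D$ by disjoint polygonal arcs. Let $\gamma_j$ be the corresponding
  polygonal loops. \emph{We claim that the spaces $(\gamma_j - 1)V$ are
  linearly independent.}

  Suppose that $\sum_j (\gamma_j - 1)v_j = 0$. By integration by parts,
  $X^m v \,\dd X$ has a primitive which is a combination of the
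  functions $X^{m - i} \partial^{-i - 1} v$. It depends linearly and
  equivariantly on $v \in V$. Hence
  $\sum_j \int_{\gamma_j} X^m v_j \,\dd X = 0$ for all $m \ge 0$. So
  \begin{equation*}
    I(\xi) = \sum_j \int_{\gamma_j} \frac{v_j \,\dd X}{X - \xi}
  \end{equation*}
  vanishes outside a disc containing all $X(\gamma_j)$.

  Fix $j$. The complement of the arcs and of the small discs at their
  ends is connected. So there is a polygonal path $\tilde\ell$ in $D$,
  with $|X|$ large at both ends, which meets the loops only by crossing
  the $j$-th arc once. After a small perturbation, its image
  $\ell = X(\tilde\ell)$ avoids the countable set $X(\Sigma)$ and is
  transverse to all $X(\gamma_i)$. By completeness, $\ell$ can be
  lifted to $D$ through any preimage of any of its points.

  Continue $I$ along $\ell$. At each crossing with some $X(\gamma_i)$
  the Cauchy integral jumps by $\pm 2\pi\sqrt{-1}$ times the local
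  value of $v_i$, which is then continued along the corresponding lift.
  Since $I$ vanishes at both ends of $\ell$, the sum of these
  contributions is zero. Different lifts have different endpoints in
  $C_0$, because nontrivial deck transformations change $X$. By
  Proposition~\ref{prop:HI}, the contributions of the lift $\tilde\ell$
  alone sum to a constant. (In the exact case there is only one lift.)
  Their sum is a nonzero multiple of the continuation of
  $(\gamma_j - 1)v_j$. As $V$ contains no nonzero constants,
  $(\gamma_j - 1)v_j = 0$. This proves the claim.

  The local monodromy is nontrivial at every point of $D$ over
  $\varpi(P_1)$. By the claim there are at most $\dim V$ such points.
  So the group of periods is finite, hence zero, and $\eta$ is exact.
  The claim is now the monodromy condition. Since $\partial$ is
  injective on each $V_k$, a branch of $y$ determines the branches of
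  all $Y_k$. Hence $C$ is the Riemann surface of $y(X)$. The remaining
  assertions follow from the list at the end of
  Section~\ref{sec:curve}.
\end{proof}

\section{The Coxeter number} \label{sec:coxeter}

Let $V$ be any local system on $\CC \setminus \{u_1, \dotsc, u_s\}$
with finite monodromy group $G$ and $V = \bigoplus_p U_p$. We fix an
invariant Hermitian form. The identity
\begin{equation*}
  T_i \dotsm T_j - 1 = \sum_{p = i}^j (T_p - 1) T_{p + 1} \dotsm T_j
\end{equation*}
shows that the fixed space of $T_i \dotsm T_j$ is
$(U_i \oplus \dotsb \oplus U_j)^\perp$. In particular $T_\infty$ has no
fixed vector. Let $C' \to \PP^1$ be the Galois cover with group $G$. By
the Euler characteristic formula,
\begin{equation} \label{eq:H1}
  \dim \operatorname{Hom}_G\big(V, H^1(C', \CC)\big)
  = \sum_p \dim U_p + \dim V - 2 \dim V = 0 .
\end{equation}

A \emph{realization} of $V$ is an equivariant linear map $\sigma$ from
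$V$ to the rational functions on $C'$ which are regular over finite
$X$.

\begin{lem} \label{lem:realization}
  Let $Z \colon V \to \CC$ be linear with
  $Z \circ T_\infty = e^{2\pi\sqrt{-1}\theta} Z$, where
  $0 < \theta < 1$. There is a realization with
  $\sigma(v) = Z(v)X^\theta + o(1)$ at infinity.
\end{lem}
\begin{proof}
  Let $\mathcal E$ be the vector bundle on $\PP^1$ of equivariant maps
  from $V$ to $\OO_{C'}$. It has no cohomology, by $V^G = 0$ and
  \eqref{eq:H1}. So the sections of $\mathcal E(\infty)$ map
  isomorphically to its fiber at infinity. This fiber has the basis
  $Z_j X^{\theta_j}$, where the $Z_j$ form a basis of eigenvectors in
  $V^*$ and $0 < \theta_j < 1$.
\end{proof}

\begin{prop} \label{prop:coxeter}
  Let $y$ satisfy the conditions on zeros and monodromy and have a pole
  at every point over $X = \infty$. Let $n$ be its number of zeros and
  $h$ the largest order of an eigenvalue of $T_\infty$. Then $y$ is a
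  root function of Coxeter number $h$, and $|\Phi| = hn$.

  Moreover, if the $u_p$ are moved while keeping the monodromy, there
  is a nonzero realization $\sigma$ of $V$ of growth $O(|X|^{1/h})$. It
  is unique up to a scalar, and $\sigma(y)$ is again a root function of
  Coxeter number $h$.
\end{prop}
\begin{proof}
  Every branch of $y$ grows like $X^\theta$, where $\theta > 0$ and
  $e^{2\pi\sqrt{-1}\theta}$ is an eigenvalue of $T_\infty$. So
  $\theta \ge 1/h$, and $n = \deg y \ge |\Phi|/h$.

  Choose an automorphism $\tau$ of $\CC$ such that
  $e^{2\pi\sqrt{-1}/h}$ is an eigenvalue of $T_\infty$ on the conjugate
  representation $V^\tau$. Lemma~\ref{lem:realization} gives a nonzero
  realization of $V^\tau$ of growth $O(|X|^{1/h})$. The vector $y^\tau$
  generates $V^\tau$, and it is fixed or negated by the same elements
  of $G$ as $y$. So its image is a nonzero odd function $y^*$ on the
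  Riemann surface of $y$. It vanishes at the $n$ zeros of $y$, since
  they are fixed by $\iota$. Therefore
  \begin{equation} \label{eq:degree}
    n \le \deg y^* \le |\Phi|/h \le n .
  \end{equation}
  Equality holds throughout. So $y$ has no poles over finite $X$, and
  all its branches grow exactly like $X^{1/h}$.

  In particular $e^{2\pi\sqrt{-1}/h}$ is an eigenvalue on $V$ itself,
  so $\sigma$ exists for every position of the $u_p$. The count
  \eqref{eq:degree} applies to $\sigma(y)$ and determines its divisor:
  there are simple zeros at the $n$ finite fixed points of $\iota$, and
  the growth is exactly $X^{1/h}$ on every sheet. The last assertions
  follow.
\end{proof}

For a root function, call a branch $\alpha \in \Phi$ \emph{simple} if
$T_p\alpha = -\alpha$ for some $p$. Then $\alpha \in U_p$. Each zero of
$y$ gives two simple branches, so there are $2n$ of them.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
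  By Propositions~\ref{prop:monodromy} and \ref{prop:coxeter}, every
  component of the spectral curve defines a root function. At infinity
  $r_1 = Y_1/y$ grows like $X$, hence like $t^{h/2}$. So
  \eqref{eq:growth} gives $1 - 2/h \le c$. This proves parts 1 and 2.

  For part 3 we have $h \le 3$. If a simple branch $\alpha \in U_p$ is
  moved by $T_q$ with $q \neq p$, then $T_q\alpha = \alpha + \beta$
  with $0 \neq \beta \in U_q$. This branch is not simple, and it arises
  from at most two pairs $(\alpha, q)$. If $\alpha$ is moved by no such
  $T_q$, then $\Phi = \{\pm\alpha\}$.

  For $h = 2$ all branches are simple. So $\Phi = \{\pm\alpha\}$, the
  function $y$ is a multiple of $\sqrt{X - u}$, and $\varphi = 1$.

  For $h = 3$ there are at least $2n$ pairs $(\alpha, q)$ and only $n$
  branches which are not simple. Hence each $\alpha$ is moved by
  exactly one $T_q$ with $q \neq p$, the vector $\beta$ is a simple
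  branch, and $T_p\beta = \alpha + \beta$. The six vectors
  $\pm\alpha, \pm\beta, \pm(\alpha + \beta)$ are permuted by $G$, so
  they make up $\Phi$. This is the monodromy of $x - \tilde x$ for a
  cubic polynomial. By the uniqueness in
  Proposition~\ref{prop:coxeter}, $y$ is a multiple of that function.
  Its series are $A(\pm\lambda z)$ by \eqref{eq:airy} below.
\end{proof}

\section{Colliding critical values} \label{sec:local}

Fix $g$, $d$ and a linear form on $K_d$ which vanishes on the
Faber--Zagier relations. For an odd germ $y$, let $L(y)$ be its value
on $\Omega_{g, d}(y)$. This is a polynomial in $y_0^{-1}$ and finitely
many of the $y_k$. We show that certain sums of values of $L$ have no
poles. The first lemma is a version on $M_g$ of Janda's analysis near
the discriminant \cite{Ja18}.

For a nondegenerate critical point of a function $W$, let
$x \mapsto \tilde x$ be the local involution preserving $W$. If
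$q' \neq 0$ there, then $q(x) - q(\tilde x)$ is an odd germ in
$X = W(x)$.

\begin{lem} \label{lem:regular}
  Consider pairs of polynomials $(W, q)$, with $W$ of fixed degree and
  leading coefficient and $q$ of bounded degree. The sum of
  $L(q(x) - q(\tilde x))$ over the critical points of $W$ extends
  holomorphically to all pairs for which $W'$ and $q'$ have no common
  zero.
\end{lem}
\begin{proof}
  By Hartogs' theorem it suffices to treat the collision of two
  critical points. After a change of coordinate we can assume that
  $W = x^3/3 - \delta^2 x$, and that $q$ is holomorphic in $x$,
  $\delta^2$ and further parameters, with $q'(0) \neq 0$. At the
  critical point $x = \delta$, Gaussian expansion gives
  \begin{equation} \label{eq:airy}
    \int e^{-(W - W(\delta))/z} \binom 1x \dd x
    \sim \sqrt{\frac{\pi z}\delta}
    \binom{A(\zeta)}{-\delta \tilde A(\zeta)},
    \qquad \zeta = \frac z{576\,\delta^3}.
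  \end{equation}
  Under the integral sign $(x^2 - \delta^2)f$ can be replaced by $zf'$.
  So $q'$ can be replaced by $\sum_i (e_i + f_i x) z^i$, where $e_i$
  and $f_i$ are holomorphic in $\delta^2$ and $e_0 \neq 0$. By
  \eqref{eq:laplace},
  \begin{equation*}
    a^{-1/2} \varphi(z) = 2\delta^{-1/2} e_0\, \Psi(\zeta, p),
  \end{equation*}
  where each $p_j$ is $\delta^j$ times a holomorphic function of
  $\delta^2$. In $\Omega_{g, d}$ the coefficient of $\zeta^d p^\sigma$
  in $\exp(-\gamma)$ is therefore multiplied by
  $\delta^{g - 1 + |\sigma| - 3d}$ and by a holomorphic function of
  $\delta^2$. Adding the critical point $-\delta$ removes the odd
  powers of $\delta$. The negative even powers are those of
  \eqref{eq:FZrange}, and our linear form kills their coefficients.
\end{proof}

We need a refinement for Chebyshev polynomials, in which only two of
the critical points are kept. As in \cite{PPZ19}, these polynomials
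lead to the Verlinde algebra of $\mathfrak{sl}_2$.

\begin{lem} \label{lem:chebyshev}
  Let $k \ge 2$ and
  \begin{equation*}
    X = \delta^k \cos k\theta, \qquad
    y = \sum_{j \ge 1,\ k \nmid j} c_j \delta^j \sin j\theta,
  \end{equation*}
  where $|c_j| \le M^j$ and $|c_1| \ge 1/M$. Then
  $L(y|_{\theta = 0}) + L(y|_{\theta = \pi})$ is bounded for small
  $\delta \neq 0$, uniformly in the $c_j$.
\end{lem}
\begin{proof}
  We can assume $c_1 = 1$. By \eqref{eq:scaling} there is an expansion
  \begin{gather*}
    L(y|_{\theta = 0})
    = \sum_{m} b_m \delta^{w(m)} \prod_{j \ge 2} c_j^{m_j}, \\
    w(m) = (k - 2)(g - 1) - kd + \sum_j (j - 1)m_j ,
  \end{gather*}
  which converges on a punctured disc depending only on $M$ and $k$.
  The value at $\theta = \pi$ is obtained by replacing $\delta$ by
  $-\delta$. By the maximum principle it suffices to show that
  $b_m = 0$ if $w(m)$ is negative and even.

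  Put $x = \delta\cos\phi$. Apply Lemma~\ref{lem:regular} to
  $W = \delta^k \cos k\phi$ and $q = \sum c_j \delta^j \cos j\phi$,
  with finitely many nonzero $c_j$. Both are polynomials in $x$ and
  $\delta$, and $q'(0) = 1$ for $\delta = 0$. The critical points are
  $\phi = \pi i/k$ for $0 < i < k$. With $\phi = \pi i/k + \theta$,
  their germs are
  \begin{equation*}
    X = (-1)^i \delta^k \cos k\theta, \qquad
    y = -2 \sin\frac{\pi i}k \sum_j \chi_j(i)\, c_j \delta^j \sin j\theta,
  \end{equation*}
  where $\chi_j(i) = \sin(\pi ij/k)/\sin(\pi i/k)$. Note that
  $\chi_{k - 1}(i) = (-1)^{i - 1}$. Let $\nu \in \{0, 1\}$ be the
  parity of $d - g + 1$. By \eqref{eq:scaling} and
  Lemma~\ref{lem:regular}, we have $b_m N_m = 0$ for $w(m) < 0$, where
  \begin{equation*}
    N_m = \sum_{i = 1}^{k - 1} \Big(\sin\frac{\pi i}k\Big)^{2 - 2g} \chi(i),
    \qquad \chi = \chi_{k - 1}^\nu \prod_j \chi_j^{m_j}.
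  \end{equation*}

  We show that $N_m \neq 0$ if $w(m)$ is even. Up to sign, every
  $\chi_j$ with $k \nmid j$ equals one with $0 < j < k$ and of the same
  parity. For such indices $\chi_j\chi_{j'}$ is the sum of the $\chi_l$
  with $l \equiv j + j' - 1 \pmod 2$ and
  $|j - j'| < l < \min(j + j', 2k - j - j')$. Since
  $\nu(k - 2) + \sum (j - 1)m_j \equiv w(m)$ is even, $\pm\chi$ is a
  nonempty sum of functions $\chi_l$ with $l$ odd. Furthermore
  \begin{equation*}
    \Big(\sin\frac{\pi i}k\Big)^{-2} = \frac 2k \sum_{j = 1}^{k - 1} \chi_j(i)^2,
    \qquad
    \frac 2k \sum_{i = 1}^{k - 1} \Big(\sin\frac{\pi i}k\Big)^2 \chi_l(i)
    = \begin{cases} 1, & l = 1, \\ 0, & 1 < l < k. \end{cases}
  \end{equation*}
  So up to a nonzero factor $N_m$ is the multiplicity of $\chi_1$ in
  $\pm\chi \cdot (\sum_j \chi_j^2)^g$. It is positive, because for odd
  $l$ the function $\chi_l$ occurs in $\chi_{(l + 1)/2}^2$, and
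  $\chi_1$ occurs in every square.
\end{proof}

\section{Moving the branch points} \label{sec:moving}

We now prove Theorem~\ref{thm:FZ}. Its second part follows from the
first and from Theorem~\ref{thm:curves}, since $c < 2/3$ forces
$h \le 5$. For the first part let $d > (1 - 2/h)(g - 1)$ and let $L$ be
as in Section~\ref{sec:local}. We have to show that
$\sum_P L(y|_P) = 0$.

\subsection{A one-parameter family}

Move the branch points along a general line $u_p + \lambda v_p$. Then
the $v_p$ are distinct, and at each of finitely many values of
$\lambda$ exactly two branch points collide. Away from these values we
transport the cover $C \to \PP^1$, together with a marked sheet at
infinity and a branch of $X^{1/h}$ on it. There are finitely many such
data for each $\lambda$. So they form an algebraic family over a
connected finite cover $\Lambda$ of the punctured $\lambda$-line.

Proposition~\ref{prop:coxeter} gives root functions $y_\lambda$, which
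we normalize to be asymptotic to $X^{1/h}$ on the marked sheet. Their
divisors vary holomorphically, and hence so do the functions. Thus
\begin{equation*}
  F(\lambda) = \sum_P L(y_\lambda|_P)
\end{equation*}
is holomorphic on $\Lambda$. As $\lambda \to \infty$, the functions
$\lambda^{-1/h} y_\lambda(\lambda X)$ converge to root functions with
branch points $v_p$. By \eqref{eq:scaling},
\begin{equation*}
  F(\lambda) = O\big(|\lambda|^{(1 - 2/h)(g - 1) - d}\big) \longrightarrow 0 .
\end{equation*}
If $F$ is bounded near the collisions, it follows that $F = 0$. The
rest of this section proves the boundedness.

\subsection{Two monodromy operators}

\begin{lem} \label{lem:dihedral}
  Let $T_1, T_2$ generate a finite group acting on $U_1 \oplus U_2$,
  with $T_i - 1$ having image in $U_i$. Let $\Phi'$ be an orbit of
  nonzero vectors, and $S'$ the set of its elements which are negated
  by $T_1$ or $T_2$. If $|\Phi'| < 3|S'|$, then $T_1^2$ and $T_2^2$ act
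  trivially on $\Phi'$.
\end{lem}
\begin{proof}
  Write $\beta = \beta_1 + \beta_2$ with $\beta_i \in U_i$. The
  operator $T_i$ changes only $\beta_i$. Call $\beta$ \emph{real} if
  $T_i\beta_i = -\beta_i$ for both $i$. Elements of $S'$ are real. If
  $\beta$ is real and $T_i^2\beta = \beta$, then $T_i\beta$ is real.
  Call a $T_i$-orbit \emph{long} if it has at least three elements.

  Suppose that $\beta$ and $T_i^j\beta$ are both real. Then
  $(T_i + 1)(T_i^j - 1)\beta = 0$. So either $T_i^j\beta = \beta$, or
  $j$ is odd and $T_i^j\beta$ is obtained from $\beta$ by negating its
  component in the $(-1)$-eigenspace. Thus a $T_i$-orbit has at most
  two real elements, and if it has two, its length is $2$ modulo $4$.
  Hence a long orbit has at least twice as many non-real elements as
  real ones. If a non-real $\beta$ lies in the $T_1$-orbit of a real
  element, then $T_2\beta_2 = -\beta_2$ and $T_1\beta_1 \neq -\beta_1$.
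  So it does not lie in the $T_2$-orbit of a real element. The number
  of non-real elements of $\Phi'$ is therefore at least twice the
  number of pairs $(\beta, i)$ for which $\beta$ is real and has a long
  $T_i$-orbit.

  Form a graph on the real elements up to sign, by joining $\pm\beta$
  to $\pm T_i\beta$ whenever $T_i^2\beta = \beta$ and
  $T_i\beta \neq \pm\beta$. Its components are paths and cycles, and
  each pair $\pm\beta \in S'$ accounts for an end of a path. If some
  component meets no long orbit, its vectors are permuted by $T_1$ and
  $T_2$. Then they make up $\Phi'$ and we are done. Otherwise every
  path which starts in $S'$ ends at a long orbit. There are then at
  least $|S'|$ pairs $(\beta, i)$ as above, and $|\Phi'| \ge 3|S'|$.
\end{proof}

\subsection{The limit at a collision}

Take a sequence in $\Lambda$ which tends to a collision. It suffices to
find a subsequence on which $F$ is bounded. After translating $X$ we
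can assume that $u_1 = -u_2 \to 0$. Choose distinguished systems in
which $T_1T_2$ is the monodromy around a fixed small disc $\Delta$
about $0$. On a subsequence, the operators $T_p$ and the leading
coefficients at infinity are constant. So we have realizations
$\sigma_\lambda$ of a fixed $V$ with
$\sigma_\lambda(\beta) \sim Z(\beta)X^{1/h}$, where $Z(\beta) \neq 0$
for all $\beta \in \Phi$.

We first show that the $\sigma_\lambda$ are locally uniformly bounded.
Let $M_\lambda(X) = \max_{\beta \in \Phi} |\sigma_\lambda(\beta)(X)|$,
and let $m_\lambda$ be its maximum on a fixed large circle
$|X| = \rho$. The maximum principle for subharmonic functions, applied
inside and outside the circle, gives
$M_\lambda \le m_\lambda \max(1, |X/\rho|^{1/h})$. So a subsequence of
$\sigma_\lambda/m_\lambda$ has a nonzero limit away from the branch
points. If $m_\lambda \to \infty$, the limit has no term $X^{1/h}$ at
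infinity. As $T_\infty$ allows no other exponent in $[0, 1/h]$, the
limit then tends to zero at infinity, and vanishes by the maximum
principle. This is a contradiction.

So we can assume that $\sigma_\lambda \to \sigma_*$. Each
$\sigma_*(\beta)$ has leading coefficient $Z(\beta)$ and is therefore
not identically zero. By Hurwitz's theorem the zeros over
$u_3, \dotsc, u_s$ remain simple in the limit. Their contributions to
$F$ are bounded.

Now let $\alpha$ be negated by $T_1$ or $T_2$, say by $T_1$. Let
$\Phi' \subset U := U_1 \oplus U_2$ be its orbit under $T_1$ and $T_2$.

\begin{lem} \label{lem:involutions}
  The operators $T_1^2$ and $T_2^2$ act trivially on $\Phi'$.
\end{lem}
\begin{proof}
  The conjugacy classes of the local monodromies are constant on
  $\Lambda$, so we only need to consider the case $h \le 5$. Let
  $e^{2\pi\sqrt{-1}\theta}$, $0 < \theta < 1$, be an eigenvalue of
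  $T_1T_2$ on $U$. We claim that $\theta \ge 1/h$. Write
  $T_3 \dotsm T_s = e^{-\sqrt{-1}H}$, where $H$ is Hermitian with
  eigenvalues in $[0, 2\pi)$. The image of $H$ is
  $U' = U_3 \oplus \dotsb \oplus U_s$. For $0 < \tau \le 1$ a fixed
  vector $v$ of $T_1T_2 e^{-\sqrt{-1}\tau H}$ satisfies
  \begin{equation*}
    (e^{-\sqrt{-1}\tau H} - 1)v = ((T_1T_2)^{-1} - 1)v \in U' \cap U = 0 .
  \end{equation*}
  So it is orthogonal to $U'$ and $U$, and is zero. As $\tau$ increases
  from $0$ to $1$, the eigenvalues move clockwise because $H \ge 0$,
  and they cannot pass through $1$. Hence $T_\infty$ has an eigenvalue
  $e^{2\pi\sqrt{-1}\theta'}$ with $0 < \theta' \le \theta$. Its order
  is at most $h$, which proves the claim.

  Since $T_1T_2$ has no fixed vector in $U$, it follows that for
  $\beta \in \Phi'$ the bounded function $\sigma_*(\beta)$ vanishes at
  $X = 0$ to order at least $1/h$. On the other hand
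  $\prod_{\beta \in \Phi'} \sigma_\lambda(\beta)$ is holomorphic on
  $\Delta$ and has exactly $|S'|/2$ zeros there. By Hurwitz's theorem
  $|\Phi'|/h \le |S'|/2$. So $|\Phi'| < 3|S'|$, and
  Lemma~\ref{lem:dihedral} applies.
\end{proof}

Let $k \ge 2$ be the order of $T_1T_2$ on $\Phi'$, and write
$u_1 = \delta^k$. The preimage of $\Delta$ under
$X = \delta^k \cos k\theta$ is an annulus in $\CC/2\pi\ZZ$, which is a
dihedral cover of $\Delta$ of degree $2k$. By
Lemma~\ref{lem:involutions}, $\sigma_\lambda(\alpha)$ lifts to an odd
holomorphic function on this annulus. With
$x = \delta e^{\sqrt{-1}\theta}$, we expand it as
\begin{equation} \label{eq:fourier}
  \sum_{j \ge 1} c_j \delta^j \sin j\theta
  = \frac 1{2\sqrt{-1}} \sum_{j \ge 1} c_j \big(x^j - (\delta^2/x)^j\big).
\end{equation}
The terms with $k \mid j$ vanish, because $T_1T_2$ has no fixed vector
in $U$. The function is uniformly bounded on a fixed circle
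$|x| = \text{const}$, so $|c_j| \le M^j$ for some $M$.

Any zero of \eqref{eq:fourier} is a simple zero at a point
$\theta = \pi i/k$ about which the function is odd. The rotation by
$2\pi i/k$ then fixes $\alpha$. It generates a normal subgroup of the
dihedral group, so it fixes all of $\Phi'$, and $k \mid i$. Hence the
only zeros are $\theta = 0$ and $\theta = \pi$. By the symmetry
$x \mapsto \delta^2/x$, the function has winding number one along any
fixed small circle $|x| = \text{const}$ once $\delta$ is small. Its
nonzero limit $\sigma_*(\alpha)$ therefore has a simple zero at
$x = 0$. So $c_1$ stays bounded away from zero.

The contribution to $F$ of the zeros belonging to $\Phi'$ is the sum of
the values of $L$ at $\theta = 0$ and $\theta = \pi$, or half of this
sum if both points have the same image in $C$. It is bounded by
Lemma~\ref{lem:chebyshev}. This completes the proof of
Theorem~\ref{thm:FZ}.

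\section{Higher slopes} \label{sec:higher}

Theorem~\ref{thm:curves} has a converse for every $h$.

\begin{prop} \label{prop:converse}
  For a root function $y$ of Coxeter number $h$, the components of
  $R^y_g$ of degree $d > (1 - 2/h)(g - 1)$ are numerically trivial.
\end{prop}
\begin{proof}
  Let $\sigma$ be a realization of $V$. The residues and periods of the
  forms $\sigma(v)\,\dd X$ on $C'$ depend equivariantly on $v$. The
  residues vanish because $T_\infty$ has no fixed vector, and the
  periods vanish by \eqref{eq:H1}. Averaging over $G$, we find a
  primitive which is again a realization. Hence the $Y_k$ can be chosen
  as odd rational functions on $C$, regular over finite $X$ and of
  growth $O(|X|^{k + 1/h})$. Being odd, they agree with the iterated
  integrals at every zero of $y$. For a monomial $f$ of weight
  $e = g - 2 - d$, the function $y^{2 - 2g}f$ is
  $O(|X|^{e - (2g - 2)/h})$ at infinity, and the exponent is less than
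  $-1$. So the residues of $y^{2 - 2g}f \,\dd X$ at the zeros of $y$
  sum to zero. Now apply Lemma~\ref{lem:residue}.
\end{proof}

\begin{ex}
  Take an irreducible well-generated complex reflection group of rank
  $\mu$, with basic invariants $f_1, \dotsc, f_\mu$, where $f_\mu$ has
  the largest degree $h$. Its discriminant is monic of degree $\mu$ in
  $f_\mu$, see \cite{Be}. On a general fiber of
  $(f_1, \dotsc, f_{\mu - 1})$ put $X = f_\mu$, and let $y$ be the
  equation of a mirror of order two. There are $\mu$ branch points,
  each with a reflection as monodromy, and the points at infinity lie
  on no mirror. So $y$ is a root function of Coxeter number $h$. If all
  reflections have order two, Theorem~\ref{thm:FZ} shows that $R^y$
  gives relations in Chow. This applies to all irreducible finite
  Coxeter groups, including $H_3$ and $H_4$, and to groups such as
  $G_{24}$ and $G_{34}$.
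\end{ex}

Three cases of the comparison with the Faber--Zagier relations are not
settled by our method. The first is that of root functions with
$h \ge 6$ and local monodromy of higher order, where
Lemma~\ref{lem:dihedral} no longer applies. The second is that of
families which are not semisimple. For these, Theorem~\ref{thm:curves}
determines the exponents but not the nilpotent part. Finally, the
leading terms of different families $R^y$ can cancel in a linear
combination. Theorem~\ref{thm:FZ} makes no statement about components
which then become numerically trivial on or just below the line
$d = c(g - 1)$.

\appendix
\section{Correspondences preserving a differential} \label{sec:HI}

The following is a linear form of a theorem of Hrushovski and Itai
\cite{HI}. The argument with generalized Jacobians is theirs, see also
\cite{NPT}.

\begin{prop} \label{prop:HI}
  Let $\eta$ be a meromorphic form on a smooth projective curve $C$
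  which is not exact and has a pole of order at least two. There are a
  finite map $\varpi \colon C \to \overline C_0$ and a form $\eta_0$
  with $\eta = \varpi^*\eta_0$ such that the following hold.
  \begin{enumerate}
  \item If the two pull-backs of $\eta$ agree on an irreducible curve
    in $C \times C$, then so do the two pull-backs of $\varpi$.
  \item Let $y$ be a nonconstant rational function on $C$, and let
    $s_j \colon (\CC, \xi_0) \to C$ be germs with
    $s_j^*\eta = \dd\xi$. If $\sum_j c_j\, y \circ s_j$ is constant,
    then so is the partial sum over all $j$ with a given germ
    $\varpi \circ s_j$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The form $\eta$ is the pull-back of an invariant form $\omega$ on a
  generalized Jacobian of $C$, see \cite[Chapter V]{Se}. Let $J$ be the
  quotient of this Jacobian by the largest connected closed subgroup on
  which $\omega$ vanishes. Let $f \colon C \dashrightarrow J$ be the
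  induced map and $\Gamma$ the closure of its image.

  The group $H$ of translations preserving $\Gamma$ is finite.
  Otherwise $\Gamma$ would be a coset of a one-dimensional group, and
  $\eta$ would be exact or have only simple poles. Let $\overline C_0$
  be the smooth projective model of $\Gamma/H$. For a curve as in
  part~1, the form $\omega$ vanishes on its image under
  $(Q, Q') \mapsto f(Q) - f(Q')$. So it vanishes on the connected
  subgroup generated by differences of points of this image. By the
  choice of $J$ the image is a single point, which then lies in $H$.
  This proves part~1.

  For part~2 it suffices to consider a minimal linear relation
  $\sum_{j = 1}^m c_j (y \circ s_j)' = 0$ among the derivatives, and to
  show that all germs $\varpi \circ s_j$ agree. Let $N \subset C^m$ be
  the Zariski closure of the image of $(s_1, \dotsc, s_m)$, which is
  irreducible. Put $\partial = \dd/\eta$. For every $k \ge 0$ the
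  function $\sum_j c_j (\partial^k y)(Q_j)$ is constant on $N$. So on
  $N$
  \begin{equation*}
    \sum_j c_j (\partial^{k + 1} y)(Q_j) = 0, \qquad
    \sum_j c_j (\partial^{k + 1} y)(Q_j)\, \eta_j = 0,
  \end{equation*}
  where $\eta_j$ is the $j$-th pull-back of $\eta$. By minimality and
  the Wronskian criterion, the matrix
  $\big((\partial^{k + 1} y)(Q_j)\big)_{k, j}$ has rank $m - 1$ over
  the function field of $N$. Its kernel is spanned by $(c_j)$, and all
  $c_j$ are nonzero. Hence $\eta_1 = \dotsb = \eta_m$ on $N$. The
  projection of $N$ to any two factors is therefore a curve, and part~1
  applies.
\end{proof}

\end{document}
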